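\documentclass[12pt]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb, enumerate, hyperref}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cH{{\mathcal H}}
\def\cV{{\mathcal V}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\Qtr{{\mathbb Q^{\mathrm{tr}}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Undecidability, completions, and totally imaginary infinite extensions of $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

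\begin{document}
\begin{abstract}
Let $L$ be a totally real algebraic field or a totally imaginary quadratic extension of one. We show that $\ZZ$ and $\OO_L$ are definable in $L$ under a condition on local degrees, imposed only at the places where one fixed polynomial has a root. If $L/\QQ$ is Galois, we determine all parameter-free definable sets. Assuming that Tate--Shafarevich groups of elliptic curves are finite, it suffices that every finite completion of $L$ has a proper extension of uniformly bounded degree. We also construct an undecidable totally real field whose only totally imaginary quadratic extension is decidable.
\end{abstract}
\maketitle

\section{Introduction}

Every number field has undecidable first-order theory, by work of Julia Robinson \cite{jr-F}. Infinite algebraic extensions of $\QQ$ behave less uniformly. The field $\Qtr$ of all totally real numbers is decidable \cite{fhv}, and hence so is $\Qtr(i)$, although both rings of integers are undecidable \cite{jr, sp22}. This leads to the following question.

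\begin{problem}
Which totally real fields, and which of their totally imaginary quadratic extensions, are undecidable?
\end{problem}

For a number field $F$, write $F^{(d)}$ for the compositum of its extensions of degree at most $d$, and $F^{(d)}_{ab}$ for the largest subfield of $F^{(d)}$ abelian over $F$. Mart\'{\i}nez-Ranero, Utreras and Videla \cite{mruv} proved that $\QQ^{(2)}$ is undecidable. Springer \cite{sp20} extended this to the totally imaginary quadratic extensions of a totally real field $K$ under two hypotheses: $K$ lies in some $F^{(d)}_{ab}$, and $K$ contains a polynomially parametrized family of units. He asked whether undecidability passes from $K$ to these extensions without the two hypotheses.

Mazur, Rubin and Shlapentokh \cite{mrs24} later defined $\ZZ$ in $\OO_L$ whenever $L$ is not \emph{big}, meaning that some positive integer does not divide $[L:\QQ]$. They deduced that non-big Galois extensions of number fields are undecidable. More recently, $\ZZ$ was defined in rings of integers of subfields of $\Qtr(i)$ with many roots of unity \cite{sp26}, and in those of all abelian extensions of $\QQ$ \cite{mrs26}. To pass from $\OO_L$ to $L$ one uses the definitions of Videla \cite{vid}, Fukuzaki \cite{fuku} and Shlapentokh \cite{shlap}, which restrict the local degree at every finite place.

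Our hypotheses concern only completions. If $v$ is a place of $L$ above a prime $p$, let $L_v$ be the union of the completions at $v$ of the number fields in $L$. Its degree over $\QQ_p$ is a supernatural number. We write (Sh) for the conjecture that every elliptic curve over a number field has finite Tate--Shafarevich group.

\begin{theorem*}
Let $K$ be a totally real algebraic extension of $\QQ$, and let $L$ be $K$ or a totally imaginary quadratic extension of $K$. Assume that one of the following holds for some $n\geq 2$.
\begin{enumerate}[\rm(A)]
\item There is a nonconstant $h\in K[x]$ with the following property. For each finite place $v$ such that $h$ has a root in $L_v$, there is a prime $\ell\leq n$ with $\ell^\infty\nmid [L_v:\QQ_p]$.
\item Conjecture {\rm(Sh)} holds, and for each finite place $v$ the field $L_v$ has an extension of degree between $2$ and $n$.
\end{enumerate}
Then $\ZZ$, $\OO_L$ and $K$ are definable in $L$ without parameters, and $L$ is undecidable. If $L/\QQ$ is Galois, a subset of $L^m$ is definable without parameters if and only if it is Galois-stable and arithmetical relative to $L$.
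\end{theorem*}

The last assertion refers to a fixed computable presentation of $\overline\QQ$. Case (A) is unconditional. With $h$ linear it contains the main theorem of \cite{sp20}, with no family of units and with a stronger conclusion. It also covers big fields, and fields in which some local degrees are divisible by every integer.

Case (B) is conditional. Its local hypothesis is weaker than that of (A), after increasing $n$, and says that no ultraproduct of finite completions is algebraically closed. It allows $F^{(d)}_{ab}$ to be replaced by the maximal abelian extension of any number field $F$. We have not been able to remove (Sh), and we do not address the existential theory of $L$.

Undecidability of $K$ alone is not enough. Theorem \ref{counter} gives, unconditionally, an undecidable totally real Galois extension of $\QQ$ which contains the roots of all $x^2-2ax-1$ with $a\in\ZZ$, and whose only totally imaginary quadratic extension is decidable. So the unrestricted form of Springer's question has a negative answer.

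The proof of the Main Theorem uses no unit groups. In Section \ref{suff}, a height argument defines $\ZZ$ from a family of subrings which detects integrality at the places where $h$ has a root. Section \ref{using} builds these subrings, from division algebras in case (A) and from genus one curves in case (B). Section \ref{examples} contains examples.

\section{Sufficient Conditions For Defining $\ZZ$}\label{suff}

\subsection{Families of subrings}
Let $K$ be totally real, and let $L$ be $K$ or a totally imaginary quadratic extension of $K$. Then $L\subseteq\Qtr(i)$, and complex conjugation $x\mapsto\bar x$ commutes with every complex embedding of $L$.

Fix a nonconstant $h\in K[x]$, and let $\cV$ be the set of finite places $v$ of $L$ such that $h$ has a root in $L_v$. Let $\cR$ be a family of subrings of $L$ consisting of all instances of one formula. We say that $\cR$ \emph{covers} $\cV$ if, for each $v\in\cV$, some $R\in\cR$ satisfies $\QQ R=L$ and consists of elements integral at $v$.

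Replacing $h$ by an irreducible factor only shrinks $\cV$. After a linear change of variable over $\QQ$, we may therefore assume that $h$ is monic and irreducible of degree $r$, that its coefficients lie in $\OO_k$ for a number field $k\subseteq K$, and that no conjugate of a root of $h$ lies in $[0,\infty)$. Let $c_0$ be a positive integer divisible by $\disc(h)^2$. Hensel's lemma gives
\begin{equation}\label{noroot}
|c_0|_v\max(1,|x|_v)^r\leq |h(x)|_v\leq\max(1,|x|_v)^r
\end{equation}
for all $x\in L$ and all finite $v\notin\cV$.

Let $\hgt$ be the absolute logarithmic height. For $\alpha\neq0$, let $\mu(\alpha)$ be the contribution of the finite places to $\hgt(1/\alpha)$. Thus $\mu(\alpha)\leq\hgt(\alpha)$ and $\mu(\alpha\beta)\leq\mu(\alpha)+\mu(\beta)$. The first lemma uses quotients $u/\bar u$, a classical device for unit equations in CM fields associated with Gy\H{o}ry.

\begin{lemma}\label{nonreal}
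Let $y\in L\setminus K$ be integral at all places of $\cV$, with $h(y+s)\neq0$ for $s=0,\dots,2r$. Then $\hgt(y)$ is bounded in terms of $h$ and $\max_s\mu(h(y+s))$.
\end{lemma}
\begin{proof}
Put $u_s=h(y+s)/h(y)$. The quantity $\bigl|\log|u_s|_v\bigr|$ is at most $-\log|h(y)h(y+s)|_v$ for $v\in\cV$, and at most $-\log|c_0|_v$ at the other finite places. All archimedean absolute values of $\rho_s=u_s/\bar u_s$ equal $1$. Hence $\rho_s$ has bounded height.

The rational function
$$
\phi(X)=\frac{h(y+X)\,h(\bar y)}{h(\bar y+X)\,h(y)}
$$
has degree at most $r$ and satisfies $\phi(s)=\rho_s$. The linear system $P(s)=\rho_sQ(s)$, $0\leq s\leq2r$, in polynomials $P,Q$ of degree at most $r$ therefore has a nonzero solution. By Cramer's rule it has one of bounded height, and counting zeros shows that $\phi=P/Q$. So the zeros of $\phi$ have bounded height. Since $y\neq\bar y$, the function $\phi$ is nonconstant and has a zero $\theta-y$ with $h(\theta)=0$.
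\end{proof}

We next define initial segments of $\NN$. Coding by divisibility and bounding by sums of squares come from \cite{jr}. Turning a congruence into an equality by a size estimate is as in \cite{denef}, and the use of an auxiliary totally real set follows \cite{mruv, sp20}.

\begin{prop}\label{defZ}
If some family $\cR$ covers $\cV$, then $\ZZ$ is definable in $L$ without parameters.
\end{prop}
\begin{proof}
The ring $D=\bigcap_{R\in\cR}R\OO_k$ is definable, using a $\ZZ$-basis of $\OO_k$ as parameters. It contains $\OO_k$ and is integral at $\cV$. For $z,b,c,m\in L$ define
\begin{align*}
Y&=\{x\in D: b\in h(x+s)D\text{ and }c\in h(x+m+s)D\text{ for }0\leq s\leq2r\},\\
X&=\{x\in Y: x\text{ and }z-x\text{ are sums of four squares of elements of }Y\}.
\end{align*}
We claim that $z\in\NN$ if and only if there are $b,c,m$ with $bc\neq0$ such that $0\in X$ and $x+1\in X$ for every $x\in X\setminus\{z\}$.

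If this condition holds and $z\notin\NN$, then $\NN\subseteq Y$. Choose $v$ above a prime which splits completely in a number field containing $k$ and the roots of $h$. Then $v\in\cV$, and $|h(j)|_v$ takes arbitrarily small values for $j\in\NN$. This forces $b=0$, a contradiction.

Now let $z\in\NN$. Take a positive integer $b$ divisible in $\OO_k$ by $h(0),\dots,h(z+2r)$, a large integer $m$, and $c=\prod_{j=0}^{z+2r}h(m+j)$. Then $\{0,\dots,z\}\subseteq X$, and we will show equality. Below, ``bounded'' means bounded independently of $x$ and $m$.

Let $x\in Y$. By \eqref{noroot}, each $bc_0/h(x+s)$ is an algebraic integer. For a root $\theta$ of $h$ put
$$
\xi_{s,\theta}=x+m+s-\theta,\qquad \eta_{s,\theta}=\prod_{j=0}^{z+2r}h(j-s+\theta-x).
$$
At places above $\cV$, the number $\xi_{s,\theta}$ divides $c$, and $c\equiv\eta_{s,\theta}$ modulo $\xi_{s,\theta}$. At the other finite places, $c_0/\xi_{s,\theta}$ is integral by \eqref{noroot}. Hence
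\begin{equation}\label{mu}
\mu(\xi_{s,\theta})\leq\hgt(\eta_{s,\theta})+\log c_0\qquad\text{if }\eta_{s,\theta}\neq0.
\end{equation}

\emph{Step 1: if $\hgt(x)$ and the conjugates of $x$ are bounded, then $x\in\ZZ$ for large $m$.}
The product formula gives $\mu(\xi_{0,\theta})\geq\log(m/2)$, so $\eta_{0,\theta}=0$ by \eqref{mu}. Thus for every root $\theta$ there is a root $\theta'$ with $x\in\theta-\theta'+\ZZ$. Summing over a cycle of the map $\theta\mapsto\theta'$ shows that $x\in\QQ$. Two conjugates over $K$ whose difference is rational are equal, so $x\in\ZZ$.

\emph{Step 2: $Y\subseteq K$ for large $m$.}
If $x\in Y\setminus K$, then $\hgt(x)$ is bounded by Lemma \ref{nonreal}. If some $\eta_{s,\theta}$ vanishes, then $x$ lies in a finite set independent of $m$, and Step 1 gives a contradiction. Otherwise \eqref{mu} bounds every $\mu(h(x+m+s))$. Lemma \ref{nonreal} then bounds $\hgt(x+m)$, which is impossible for large $m$.

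By Step 2, all conjugates of any $x\in X$ lie in $[0,z]$. The algebraic integer $bc_0/h(x)$ then has bounded conjugates, so $\hgt(x)$ is bounded. Step 1 gives $x\in\{0,\dots,z\}$, proving the claim.

Thus $\ZZ$ is an instance of a formula with parameters. It is the intersection of those instances which contain $0$ and are closed under adding $\pm1$, and this description has no parameters.
\end{proof}

\begin{theorem}\label{alldef}
If some family $\cR$ covers $\cV$, then all conclusions of the Main Theorem hold.
\end{theorem}
\begin{proof}
Proposition \ref{defZ} gives undecidability, and lets us code polynomials $f\in\ZZ[X]$ by integers. Put $d=\deg f$. We claim that $y=f(x)$ if and only if
$$
ex\in R\ \Longrightarrow\ e^d\bigl(y-f(m/e)\bigr)\in(ex-m)R
$$
for all $R\in\cR$ and all integers $m$ and $e\geq1$. This condition is first-order, because $e^df(m/e)$ is a computable integer.

The condition holds for $y=f(x)$, since $e^df(X/e)\in\ZZ[X]$. Conversely, choose $v$ above a prime $p$ which splits completely in a number field containing $x$, $k$ and the roots of $h$. Choose $R$ integral at $v$ and $e$ with $ex\in R$. Then $ex\in\ZZ_p$, and $|e^d(y-f(x))|_v\leq|ex-m|_v$ for every $m\in\ZZ$. Hence $y=f(x)$.

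Now $\OO_L$ is the set of roots of monic polynomials, and $K$ is the set of roots of nonzero polynomials having only real roots. Both are therefore definable, as is the set $\Pi$ of polynomials with a root in $L$.

Let $L/\QQ$ be Galois, so that $\Pi$ computes $L$. Definable sets are clearly Galois-stable and arithmetical relative to $L$. Conversely, let $X\subseteq L^m$ have these properties. Consider the tuples $(f,g_1,\dots,g_m,e)$ with $f$ irreducible and $(g_i(\theta)/e)_i\in X$ for one, equivalently every, root $\theta$ of $f$. Their codes form a set arithmetical in $\Pi$, which is thus definable in $L$. A tuple $(x_i)$ lies in $X$ exactly when $f(\theta)=0$ and $ex_i=g_i(\theta)$ for such a code and some $\theta\in L$.
\end{proof}

\subsection{Moving from neighborhoods to rings}
In this subsection $\ell$ is a prime and $L$ is any algebraic field containing the $2\ell$-th roots of unity $\mu_{2\ell}$. The places of $L$ above $p$ form a profinite space, on which $w\mapsto|x|_w$ is locally constant. The conditions $x\in L_w^{\times\ell}$ and $\ell\mid[L_w:k_w]$, for a number field $k\subseteq L$, are open. If one of them holds on a compact set of places, it already holds there in some number field contained in $L$.

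Let $\cS$ be a nonempty closed set of places above $p$, and put $\|x\|=\max_{w\in\cS}|x|_w$. A \emph{bounded neighborhood} for $\cS$ is a set $N\subseteq L$ on which $\|\cdot\|$ is bounded and which contains a ball $\{x:\|x\|<\epsilon\}$.

Put $\epsilon_0=|\ell|_p^2/2$, so that $1+z$ is an $\ell$-th power in $L_w$ whenever $|z|_w\leq\epsilon_0$. If $a\in L^\times$ is not an $\ell$-th power in $L_w$, it follows that
\begin{equation}\label{aniso}
|x^\ell-ay^\ell|_w>\epsilon_0\max(|x^\ell|_w,|ay^\ell|_w)\qquad\text{for }(x,y)\in L_w^2\setminus\{0\}.
\end{equation}

For any $N\subseteq L$ and $a,\tau\in L^\times$, define
\begin{align*}
U&=\{y^\ell(1+\tau z):y\in L^\times,\ z\in N\},& X&=\{x\in L:1-x^\ell/a\in U\},\\
J&=\{t\in L:X+t=X\},& R(N,a,\tau)&=\{x\in L:xJ\subseteq J\}.
\end{align*}
The set $J$ is always an additive group, so $R(N,a,\tau)$ is always a subring of $L$.

\begin{lemma}\label{ring}
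Suppose that $N$ is a bounded neighborhood for $\cS$ and that $a\notin L_w^{\times\ell}$ for all $w\in\cS$. If $\tau$ is a large power of $p$, then $R=R(N,a,\tau)$ is integral at every place of $\cS$, and $\QQ R=L$.
\end{lemma}
\begin{proof}
By compactness and weak approximation, $U$ is the set of elements of $L^\times$ which are $\ell$-th powers at every $w\in\cS$. If $|x|_w$ is large, then $1-x^\ell/a\in a^{-1}L_w^{\times\ell}$. So $X$ is bounded, and $J\subseteq X$ because $0\in X$. If $\|t\|\leq\epsilon_0^2\min_{w\in\cS}|a|_w^{1/\ell}$, then \eqref{aniso} gives
$$
\left\|\frac{(x+t)^\ell-a}{x^\ell-a}-1\right\|\leq\epsilon_0\qquad\text{for all }x\in L,
$$
and hence $t\in J$. Thus $J$ is a bounded neighborhood. It follows that $R$ contains a ball, so $\QQ R=L$. For $x\in R$ and nonzero $t\in J$, the elements $x^jt$ are bounded, so $\|x\|\leq1$.
\end{proof}

\section{Using division algebras and elliptic curves}\label{using}

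It remains to define bounded neighborhoods. Until Section \ref{proof}, $L$ is an algebraic field containing $\mu_{2\ell}$ and $v$ is a place above $p$. We call a set \emph{uniformly definable} if it is defined, with parameters, by a formula depending only on $\ell$.

\subsection{Division algebras}
The following is a variant of the trace sets of Poonen \cite{poonen} and Dittmann \cite{ditt}.

\begin{prop}\label{brauer}
Suppose that $\ell^\infty\nmid[L_v:\QQ_p]$. Then there are a closed set $\cS\ni v$, an element $a\in L^\times$ which is an $\ell$-th power at no place of $\cS$, and a uniformly definable bounded neighborhood for $\cS$.
\end{prop}
\begin{proof}
Choose a number field $k\subseteq L$, with $\pp$ below $v$, such that $\ell\nmid[L_v:k_\pp]$. Let $\cS$ be the set of $w\mid\pp$ with $\ell\nmid[L_w:k_\pp]$, and let $a\in k$ be a uniformizer at $\pp$. Choose two further finite places $\qq_1,\qq_2$ of $k$, and division algebras $\Delta_i$ of degree $\ell$ over $k$ ramified exactly at $\pp$ and $\qq_i$. Let $g\in k[X]$ be monic of degree $\ell$ and irreducible at these three places. Put $g_x=g+xX^{\ell-1}$. Let $T_i$ be the set of $x\in L$ such that $g_x$ is the reduced characteristic polynomial of an element of $\Delta_i\otimes L$.

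For $w\in\cS$, the algebra $\Delta_i\otimes L_w$ is a division algebra. So for $x\in T_i$ all roots of $g_x$ have absolute value $|g(0)|_w^{1/\ell}$, and $T_i$ is bounded.

By Krasner's lemma there is an $\epsilon>0$ such that $g_x$ is irreducible over any extension of degree prime to $\ell$ of the three completions, whenever $|x|<\epsilon$. Let $k\subseteq F\subseteq L$ be a number field, and suppose $x\in F$ has $|x|_w<\epsilon$ at all ramified places of $\Delta_i\otimes F$. By the Albert--Brauer--Hasse--Noether theorem, the field $F[X]/(g_x)$ splits $\Delta_i\otimes F$ and hence embeds in it. Thus $x\in T_i$.

Finally, let $\|y\|<\epsilon$. By compactness, choose $F\ni y$ such that $\ell\mid[F_w:k_\pp]$ at every $w\mid\pp$ with $|y|_w\geq\epsilon$. Take $x\in F$ close to $0$ above $\pp$ and $\qq_1$, and close to $y$ above $\qq_2$. Then $x\in T_1$ and $y-x\in T_2$, so $T_1+T_2$ is a bounded neighborhood.
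\end{proof}

In the next two subsections we assume only that some $a\in L^\times$ is not an $\ell$-th power in $L_v$. Put $k=\QQ(\mu_{2\ell},a)$, let $\pp$ be the place of $k$ below $v$, and let
$$
\cS=\{w\mid\pp: a\notin L_w^{\times\ell}\}.
$$
This set is closed and contains $v$. The letter $F$ denotes a number field with $k\subseteq F\subseteq L$; it is totally imaginary.

Given $0<\epsilon<1$ and a finite set $S\not\ni\pp$ of finite places of $k$, call $x\in F$ \emph{adapted} if the following hold.
\begin{itemize}
\item At each $w$ above $S$, we have $|x|_w>1/\epsilon$.
\item At each $w$ above $\pp$, either $|x|_w<\epsilon$, or else $|x|_w>1/\epsilon$ and $a\in F_w^{\times\ell}$.
\end{itemize}

\begin{lemma}\label{adapted}
Let $\|y\|<\epsilon$. For some $F\ni y$ there are nonempty open conditions on $x\in F$, at the places above $S\cup\{\pp\}$, which make both $x$ and $y-x$ adapted.
\end{lemma}
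\begin{proof}
By compactness, choose $F$ such that $a\in F_w^{\times\ell}$ at each $w\mid\pp$ with $|y|_w\geq\epsilon$. Take $x$ very large at these places and above $S$, and small at the other places above $\pp$.
\end{proof}

\subsection{The prime $\ell=2$}
Here we use a theorem of Harpaz and Skorobogatov. Over $\QQ$ it is now known unconditionally \cite{cts}, but we need it over every $F$.

\begin{theorem}[{\cite[Theorem A]{hs}}]\label{hs}
Assume {\rm(Sh)}. Let $P_1,P_2\in F[s]$ be irreducible quartics with Galois group $S_4$. Suppose there are distinct places $w_1,w_2\nmid6$ at which both have integral coefficients and $w_j(\disc P_i)=\delta_{ij}$. If the Kummer surface $z^2=P_1(s)P_2(s')$ is everywhere locally soluble, then its $F$-points are Zariski dense.
\end{theorem}

\begin{prop}\label{even}
Assume {\rm(Sh)} and $\ell=2$. Then $\cS$ has a uniformly definable bounded neighborhood.
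\end{prop}
\begin{proof}
Call a pair of binary quartic forms \emph{soluble} over a field if $z^2=P_1(s,t)P_2(s',t')$ has a solution with $z\neq0$. We first record a sufficient condition. At an odd place whose residue field has more than $9$ elements, a pair of integral forms is soluble if one has unit discriminant and the other has nonzero reduction. Indeed, the latter form takes a unit value. The resulting genus one curve has more than $4$ points over the residue field by Hasse's bound, and Hensel's lemma applies.

Let $g_1=(s^2-at^2)(s^2-a't^2)$, where $a'\in k\setminus\{a\}$ is $\pp$-adically close to $a$. By \eqref{aniso}, at each $w\in\cS$ the values of $g_1$ are squares, and $|g_1(s,t)|_w/\max(|s|_w,|t|_w)^4$ is bounded below independently of $w$.

By strong approximation choose a quartic form $g_2$ over $k$ which is close to $ag_1$ at $\pp$, close to $g_1$ at the other places which are even, small, or bad for $g_1$, and integral with nonzero reduction at all remaining finite places. Then $(g_1,g_2)$ is soluble at every place other than $\pp$, and over every extension of $k_\pp$ in which $a$ is a square. On the other hand, no pair in a fixed small neighborhood of $(g_1,g_2)$ is soluble over $L_w$ with $w\in\cS$, since the product of values lies in $aL_w^{\times2}$.

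Choose forms $f_1,f_2$ over $k$ such that $(f_1,f_2)$ is soluble at $\pp$, each $f_i$ is coprime to $g_i$, and
$$
\Delta(x_0,x_1)=\disc(x_0f_1+x_1g_1)\,\disc(x_0f_2+x_1g_2)
$$
has $12$ distinct roots. The first condition is nonempty and $\pp$-adically open. The others are nonempty and Zariski open: a general line through $g_i$ meets the discriminant hypersurface transversally, and rescaling $f_2$ separates the two sets of roots. The Galois group of $f_i+xg_i$ over $\overline\QQ(x)$ is transitive and generated by transpositions, so it is $S_4$.

Let $T$ be the set of $x\in L$ such that $(f_1+xg_1,f_2+xg_2)$ is soluble over $L$. Dividing both forms by $x$ shows that $T$ is bounded on $\cS$.

Choose $S$ so that outside $S\cup\{\pp\}$ the residue fields are odd with more than $9$ elements, the four forms are integral, and $\Delta$ has separable reduction. At such a place, write $(1:x)=(x_0:x_1)$ with coprime integral coordinates. One of the forms $x_0f_i+x_1g_i$ has unit discriminant. Neither reduces to zero, since that would give a multiple root of $\Delta$. So the pair is soluble there. If $\epsilon$ is small and $x\in F$ is adapted, it is also soluble above $S\cup\{\pp\}$.

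Given $\|y\|<\epsilon$, choose $x$ as in Lemma \ref{adapted}. At four further places, where $\Delta$ splits into distinct linear factors, we can also impose the discriminant conditions of Theorem \ref{hs} for both $x$ and $y-x$. Hilbert irreducibility with weak approximation \cite{ek} makes all four Galois groups $S_4$. Then $x,y-x\in T$, so $T+T$ is a bounded neighborhood.
\end{proof}

\subsection{Odd primes $\ell$}
Now let $\ell$ be odd, assume (Sh), and suppose that $L$ is finite over a subfield of $\Qtr(i)$. We follow Swinnerton-Dyer's method of shrinking a Selmer group around one class \cite{ssd}. The twists are the dihedral twists of Mazur and Rubin \cite{mr07}, adjusted one place at a time as in \cite{mr10}. We fix an identification $\mu_\ell=\FF_\ell$.

Put $\phi(s)=\sum_{j=1}^3(s_j^\ell-a)^{-1}$ for $s\in L^3$. By \eqref{aniso}, its values are bounded on $\cS$. For a large power $\tau$ of $p$, call the polynomials
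$$
X^2-\bigl(1+a+\tau\phi(s)\bigr)X+a+\tau\phi(s')
$$
\emph{admissible}. At every $w\in\cS$, an admissible polynomial has roots $\alpha,\beta\in L_w$ close to $a$ and $1$, so that $\alpha/\beta\in aL_w^{\times\ell}$.

At a place not dividing $\ell$ where $a$ is a unit, Weil's bound for exponential sums shows that $\phi(s)=b$ has $q^2+O_\ell(q^{3/2})$ solutions in the residue field $\FF_q$. Every nonzero solution lifts by Hensel's lemma. Hence there is a finite set $S_0$ of places of $k$, containing those above $p\ell$, with the following property. At any finite place $w$ of any $F$ not above $S_0$, every monic integral quadratic arises from some $s,s'\in F_w^3$. Fix a rational prime $p'$ lying below no place of $S_0$.

\begin{lemma}\label{curve}
There is a semistable elliptic curve $E/\QQ$, with split multiplicative reduction at $p$ and $p'$, such that $E[\ell]\subseteq E(k_\pp)$ and $G_L$ acts on $E[\ell]$ with image $\SL_2(\FF_\ell)$.
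\end{lemma}
\begin{proof}
Take $y^2+xy=x^3+t$, where $t\in p'\ZZ$ and $t\equiv-p^\ell\pmod{p^{2\ell}}$. This curve has $c_4=1$ and discriminant $-t(1+432t)$. It is therefore semistable, and it is split multiplicative at the primes dividing $t$. Its Tate parameter at $p$ lies in $p^\ell(1+p^\ell\ZZ_p)$, so it is an $\ell$-th power.

The family has singular fibers of types $I_1,I_1,II^*$. Its geometric monodromy is generated by two transvections whose product has trace $1$, so it is $\SL_2(\FF_\ell)$. Let $k_1\supseteq k$ be a Galois number field with $L\subseteq\Qtr k_1$. By Hilbert irreducibility, choose $t$ such that $G_{k_1}$ has image $\SL_2(\FF_\ell)$. Commutators of complex conjugation with $G_{k_1}$ lie in $G_{\Qtr k_1}$. The image of this group is thus a normal subgroup containing a transvection, hence all of $\SL_2(\FF_\ell)$.
\end{proof}

Put $M=E[\ell]$, and let $S_1$ be the union of $S_0$ and the bad places of $E$. For $c\in H^1(L,M)$, let $Y_c$ be the associated torsor under $E$. Given an admissible $g$, let $\alpha,\beta$ be its two roots in the \'etale algebra $A=L[X]/(g)$, and put $e=\alpha/\beta$. Call $c$ \emph{certified} if, for some $g$ and some $d\in A^\times$, the torsor $Y_c$ has a point over
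$$
A[Z]/(Z^\ell-de^j)\qquad\text{for every }j=0,\dots,\ell-1.
$$

\begin{lemma}\label{sound}
If $c$ is certified, then $Y_c(L_w)\neq\emptyset$ for every $w\in\cS$.
\end{lemma}
\begin{proof}
Tate uniformization and Hilbert's Theorem 90 give an injection
\begin{equation}\label{tate}
H^1(L_w,E)\longrightarrow H^2(L_w,\ZZ)=\Hom(G_{L_w},\QQ/\ZZ)
\end{equation}
compatible with restriction. Map $A$ to $L_w$ so that $e\in aL_w^{\times\ell}$. The character attached to $Y_c$ vanishes over each field $L_w((da^j)^{1/\ell})$. If it were nonzero, the $\ell$ distinct classes $da^j\in L_w^\times/L_w^{\times\ell}$ would all generate the same group of order $\ell$, which is impossible.
\end{proof}

To produce certified classes we recall some results of \cite{mr07}. Let $F'/F$ be a quadratic extension with involution $\iota$. A nonzero $\chi\in\Hom(G_{F'},\FF_\ell)$ cuts out a field $F'_\chi$. Let $E_\chi$ be the kernel of the trace $\Res_{F'_\chi/F'}E\to E$. The ring $\ZZ[\zeta_\ell]$ acts on $E_\chi$, and $E_\chi[\lambda]$ is the diagonal copy of $M$, where $\lambda=1-\zeta_\ell$. For $\chi=0$ put $E_\chi=E$ and $\lambda=\ell$. The Kummer image of $E_\chi(F'_u)$ in $H^1(F'_u,M)$ depends only on the extension cut out by the local character $\chi_u$. We denote it by $\cH(\chi_u)$.

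\begin{enumerate}[(i)]
\item The Tate pairing on $H^1(F'_u,M)$ is symmetric, and $\cH(\chi_u)$ is its own orthogonal complement \cite[Propositions 2.1 and 4.4]{mr07}.
\item Let $u\nmid\ell$ be a place of good reduction. Then $\cH(\chi_u)$ is the unramified subgroup if $\chi_u$ is unramified, and is a complement to that subgroup otherwise \cite[Proposition 5.2 and Lemma 5.5]{mr07}.
\item For two self-dual systems of local conditions $\cH_u,\cH'_u$, the dimensions of the Selmer groups differ by $\sum_u\dim\cH_u/(\cH_u\cap\cH'_u)$ modulo $2$ \cite[Theorem 1.4]{mr07}.
\item If $\chi^\iota=-\chi$ and $E(F')[\ell]=0$, the corank of the $\lambda^\infty$-Selmer group of $E_\chi/F'$ has the parity of the dimension of its $\lambda$-Selmer group. The corank is taken over $\ZZ_\ell[\zeta_\ell]$, or over $\ZZ_\ell$ if $\chi=0$ \cite[Proposition 2.1, \S6 and Appendix A]{mr07}.
\end{enumerate}

A \emph{transvection place} is a place not above $S_1$ whose Frobenius acts on $M$ as a transvection. At such a place the local $H^1$ is a hyperbolic plane. By (i) and (ii), its two isotropic lines are the unramified line and $\cH(\chi_u)$ for any ramified $\chi_u$. The Galois image remains $\SL_2(\FF_\ell)$ over multiquadratic extensions of $F$, since this group is generated by elements of order $\ell$.

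\begin{lemma}\label{cheb}
Let $F''/F$ be a finite multiquadratic extension, and let $\xi$ be a linear form on a finite subspace $V\subseteq H^1(F'',M)$. There are infinitely many transvection places of $F''$, split over $F$, at which the kernel of localization on $V$ is $\ker\xi$.
\end{lemma}
\begin{proof}
The central element $-1$ shows that $H^1(\SL_2(\FF_\ell),M)=0$. As $M$ is absolutely irreducible, evaluation gives a surjection $G_{F''(M)}\to\Hom(V,M)$. If $\sigma$ acts as a transvection, localization at an unramified place with Frobenius $\sigma$ is the map $b\mapsto b(\sigma)\in M/(\sigma-1)M\cong\FF_\ell$. Multiplying $\sigma$ by an element of $G_{F''(M)}$ makes this map equal to $\xi$. Now apply the Chebotarev density theorem.
\end{proof}

Let $Z$ be a finite set of finite places of $F$ not above $S_1$. We can choose an admissible $g$ over $F$ such that $F'=F[X]/(g)$ and the Kummer character $\psi$ of $e$ have the following properties.
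\begin{enumerate}[(a)]
\item All places above $S_1$ split in $F'$, except for one inert place above $p'$.
\item The places of $Z$ split in $F'$, and $\psi$ is trivial above them.
\item There are transvection places $w_1,\dots,w_{\ell-1}$ of $F$, split in $F'$, above which $\psi$ is ramified.
\end{enumerate}
This follows from weak approximation for $s,s'$. Above $S_0$, take their coordinates large, so that $g$ is close to $(X-1)(X-a)$. At the other places involved, $g$ can approximate any monic integral quadratic. We use an unramified irreducible quadratic at the inert place, $(X-1)(X-\pi)$ with $\pi$ a uniformizer for (c), and $(X-1)(X-y^\ell)$ with $y^\ell\neq0,1$ otherwise.

A \emph{datum} is a family $\chi=(\chi_u)$ of local characters of $F'$, almost all unramified, which is zero at nonsplit places and satisfies $\chi^\iota=-\chi$. Every global character with $\chi^\iota=-\chi$, such as $\psi$, gives a datum. Indeed, a nonsplit place $u\mid w$ does not divide $\ell$, so $F_w^\times/F_w^{\times\ell}\to F_u'^\times/F_u'^{\times\ell}$ is bijective and $\iota$ acts trivially there. The conditions $\cH(\chi_u)$ define a group $\Sel(\chi)\subseteq H^1(F',M)$. It is the direct sum of its eigenspaces $\Sel^\pm(\chi)$ under $\iota$.

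\begin{lemma}\label{isolate}
Let $g$ satisfy {\rm(a)} and {\rm(c)}, and let $c\in H^1(F,M)$ vanish at $w_1,\dots,w_{\ell-1}$. If some datum $\chi$ satisfies $c\in\Sel(\chi+j\psi)$ for all $j\in\FF_\ell$, then $c$ is certified.
\end{lemma}
\begin{proof}
We may assume $c\neq0$. The field $F'$ has an even number of archimedean places, and by (a) an odd number of split multiplicative places. So $E/F'$ has root number $-1$. Conjecture (Sh) implies that the root number determines the parity of the rank \cite[Theorem 1.2]{dd}. Hence $\dim\Sel(0)$ is odd by (iv). The local terms in (iii) agree at $u$ and $\iota u$ and vanish at nonsplit places. Thus every datum has a Selmer group of odd dimension.

Consider a \emph{switch} from one isotropic line to the other, at the two places above a split transvection place. Relax the conditions at these two places. By Poitou--Tate duality, the local image of the relaxed group is maximal isotropic, so each of its two eigenspaces is one of the two lines. Therefore, if $\Sel^\pm$ has nonzero localization, the switch replaces it by the kernel of localization. Otherwise the switch enlarges it by one dimension.

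At $w_m$ we may take $\chi$ to be either $0$ or $-m\psi$ without losing $c$. Passing between these choices is a switch for the indices $j=0$ and $j=m$, and changes nothing for the others. We can thus change the parities of the numbers $\dim\Sel^+(\chi+j\psi)$ at any even number of indices. Since $\ell$ is odd, we can make these parities equal. Then the $2\ell$ nonnegative integers
$$
n_j^+=\dim\Sel^+(\chi+j\psi)-1,\qquad n_j^-=\dim\Sel^-(\chi+j\psi)
$$
all have the same parity.

Suppose they are not all zero, and let $V$ be the sum of the groups $\Sel(\chi+j\psi)$. A vector space over $\FF_\ell$ is not a union of $\ell$ proper subspaces. Applying this to the duals of $V^+/\FF_\ell c$ and $V^-$, we find a linear form $\xi$ on $V$ with $\xi(c)=0$ which is nonzero on each $\Sel^\pm(\chi+j\psi)$ with $n_j^\pm>0$. Choose a place by Lemma \ref{cheb} at which $\chi$ and $\psi$ are unramified. Make $\chi$ ramified there and at its conjugate. This is a switch for every $j$, and it preserves $c$. Each positive $n_j^\pm$ drops by one and each zero becomes one. Because the parities agree, the maximum drops. By induction we reach $\Sel(\chi+j\psi)=\FF_\ell c$ for all $j$.

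We now make $\chi$ global. Let $\Sigma$ consist of the places of $F'$ above $S_1$ and those at which $\chi$ or $\psi$ ramifies. Let $Q$ be the set of other finite places whose Frobenius fixes no nonzero vector of $M$. Then $H^1(F'_u,M)=0$ for $u\in Q$. Frobenius elements from $Q$ exhaust the Galois group of the maximal elementary abelian $\ell$-extension of $F'$ unramified outside $\Sigma$. Indeed, an element acting unipotently on $M$ may be multiplied by the $\ell$-th power of one acting as $-1$.

So no nonzero class in $H^1(F',\mu_\ell)$ is unramified outside $\Sigma$ and trivial on $Q$. By Poitou--Tate duality, some global character $\chi'$ agrees with $\chi$ on $\Sigma$ and is unramified outside $\Sigma\cup Q$. Replacing $\chi$ by $(\chi'-\chi'^\iota)/2$ changes none of the Selmer groups.

By (iv) and (Sh), each $E_{\chi+j\psi}(F')$ has positive rank, so its Kummer image is $\FF_\ell c$. Hence $c$ dies in the cohomology of $E_{\chi+j\psi}$, and so in that of the Weil restriction containing it. By Shapiro's lemma, $Y_c$ has a point over $F'_{\chi+j\psi}$. Take $d\in F'^\times$ with Kummer character $\chi$.
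\end{proof}

\begin{lemma}\label{sum}
Every $c\in H^1(F,M)$ which is locally trivial above $S_1$ is a sum of two certified classes.
\end{lemma}
\begin{proof}
Let $Z$ be the set of places where $c$ ramifies. For $w\in Z$ choose a ramified character $\chi_w$. By (ii), there is $y_w\in\cH(\chi_w)$ with $c_w-y_w$ unramified.

Choose $(F'_1,\psi_1)$ satisfying (a)--(c) for $Z$, and let $Z_1$ be the set of places of $F$, not above $S_1$, above which $\psi_1$ ramifies. Choose $(F'_2,\psi_2)$ for $Z\cup Z_1$, and define $Z_2$ in the same way. The sets $Z,Z_1,Z_2$ are disjoint. Let $\Sigma$ be their union together with the places above $S_1$. Put $y_w=c_w$ on $Z_2$, and $y_w=0$ on $Z_1$ and above $S_1$.

Let $V\subseteq H^1(F,M)$ be the group of classes unramified outside $\Sigma$, and put $\xi(b)=\sum_{w\in\Sigma}\langle b_w,y_w\rangle$. Lemma \ref{cheb} gives a transvection place $w_0\notin\Sigma$, split in $F'_1F'_2$, such that $b_{w_0}=0$ implies $\xi(b)=0$. By Poitou--Tate duality there is a class $c_1$, unramified outside $\Sigma\cup\{w_0\}$, whose localizations on $\Sigma$ are the $y_w$. Put $c_2=c-c_1$.

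Away from $w_0$, every localization of $c_i$ is isotropic. By reciprocity the localization at $w_0$ is isotropic too, so it lies in one of the two lines. Define a datum for $F'_i$ by selecting that line at $w_0$, using $\chi_w$ on $Z$ when $i=1$, and using zero elsewhere. The class $c_i$ vanishes above $S_1$ and on $Z_i$. The character $\psi_i$ is trivial on $Z$ and unramified at the remaining places. So Lemma \ref{isolate} applies to both $c_1$ and $c_2$.
\end{proof}

\begin{prop}\label{odd}
Under the assumptions of this subsection, $\cS$ has a uniformly definable bounded neighborhood.
\end{prop}
\begin{proof}
Let $B=k(P)$ for a nonzero $P\in M$. By Lemma \ref{curve}, $B\otimes_kL$ is a field of degree $\ell^2-1$ over $L$. Define
$$
\kappa:(B\otimes_kL)^\times\to H^1(L,M),\qquad\kappa(\gamma)=\operatorname{cores}\bigl((\gamma)\cup P\bigr),
$$
where $(\gamma)$ is the Kummer class. This construction commutes with base change. It kills $\ell$-th powers, and it kills scalars because the nonzero points of $M$ sum to zero. At $\pp$ we have $B\otimes k_\pp=\prod_{P\neq0}k_\pp$ and $\kappa(\gamma)=\sum_P(\gamma_P)\cup P$.

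Let $P_1\in M$ correspond to an $\ell$-th root of the Tate parameter, and put $S=S_1\setminus\{\pp\}$. Choose $\gamma\in B$ close to $1$ above $S$, and close at $\pp$ to the vector with entry $a$ at $P_1$ and $1$ elsewhere. Set
$$
T=\{x\in L:\kappa(1+x\gamma)\text{ is a sum of two certified classes}\}.
$$
Every class in $H^1(L,M)$ is inflated from a Galois extension of degree at most $\ell^2\,\#\SL_2(\FF_\ell)$. The definition of $T$ thus involves only extensions of degree bounded in terms of $\ell$, cocycles on their Galois groups, and points of $E$ over them. So $T$ is uniformly definable.

If $w\mid\pp$ and $|x|_w$ is large, the localization of $\kappa(1+x\gamma)$ is $\kappa(\gamma)=(a)\cup P_1$. Under \eqref{tate} this gives a character cutting out $L_w(a^{1/\ell})$, which is nonzero for $w\in\cS$. Hence $T$ is bounded by Lemma \ref{sound}. If $\epsilon$ is small and $x\in F$ is adapted, then $\kappa(1+x\gamma)\in H^1(F,M)$ is locally trivial above $S_1$, so $x\in T$ by Lemma \ref{sum}. By Lemma \ref{adapted}, $T+T$ is a bounded neighborhood.
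\end{proof}

\subsection{Proof of the Main Theorem}\label{proof}
Let $L$ be as in the Main Theorem. In case (B), take $h$ linear, so that $\cV$ consists of all finite places. Let $\cR$ be the family of all rings $L\cap R(N,a,\tau)$ obtained as follows: $\ell\leq n$ is a prime, $L'/L$ is an extension of degree at most $2n\cdot n!$, the set $N\subseteq L'$ is any instance of the formulas of Propositions \ref{brauer}, \ref{even} and \ref{odd}, and $a,\tau\in L'^\times$. Extensions of bounded degree are uniformly interpretable in $L$, so $\cR$ is given by one formula. By Theorem \ref{alldef}, it suffices to show that $\cR$ covers $\cV$.

Let $v\in\cV$. In case (A), apply Proposition \ref{brauer} and Lemma \ref{ring} to $L'=L(\mu_{2\ell})$.

In case (B), the Galois closure of the given extension of $L_v$ has an automorphism of some prime order $\ell\leq n$. Adjoining $\mu_\ell$ to its fixed field gives a field $\Lambda$ of degree at most $n!$ over $L_v$ which has a cyclic extension of degree $\ell$. Thus $\Lambda^\times\neq\Lambda^{\times\ell}$.

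If $\ell=2$ and $i\notin\Lambda$, replace $\Lambda$ by $\Lambda(i)$, which still has a nonsquare. Otherwise, taking norms would show that every sum of squares in $\Lambda$ is a square, whereas $-1$ is a sum of squares in $\QQ_p$.

By Krasner's lemma, $\Lambda=L'_{v'}$ for a place $v'\mid v$ of some extension $L'\supseteq L(\mu_{2\ell})$ of degree at most $2n\cdot n!$ over $L$. By density, some $a\in L'^\times$ is not an $\ell$-th power at $v'$. Now apply Proposition \ref{even} or \ref{odd}, followed by Lemma \ref{ring}. \qed

\section{Examples}\label{examples}

In the first two subsections, $K$ is totally real and $L$ is $K$ or any totally imaginary quadratic extension of $K$.

\subsection{Fields satisfying (A)}
\begin{enumerate}
\item \textbf{Bounded degrees:} If $K\subseteq F^{(d)}$, take $h$ linear and any prime $\ell>d$. In particular, the relations definable without parameters in $\QQ^{(d)}_{ab}$ are exactly the Galois-stable arithmetical ones.
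\item \textbf{Finite local degrees:} If all $[K_v:\QQ_p]$ are finite, take $h$ linear and $n=2$. A big example is the compositum, over all $m$, of a totally real $S_m$-extension of $\QQ$ in which the first $m$ primes split completely.
\item \textbf{Exceptional primes:} Let $L/\QQ$ be Galois, and suppose the degree condition in (A) holds above all but finitely many primes. At the remaining primes it is enough that $L_v$ is not algebraically closed. Krasner's lemma and weak approximation then give an $h\in\QQ[x]$ with no root at those places.
\item \textbf{Control at split places only:} Let $h$ define a cyclic extension of $\QQ$ of odd prime degree, and list the primes beginning with an inert one. Build a totally real tower with $K_1=\QQ$ and $[K_m:K_{m-1}]=m!$. At each place above the first $m$ primes, make this step split completely if $h$ has a local root, and totally ramified otherwise. The union satisfies (A), although its local degree is divisible by every integer wherever $h$ has no root.
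\end{enumerate}

\subsection{Fields satisfying (B)}
Assume (Sh). The local hypothesis holds if, at each finite place, there is a prime $\ell\leq n$ such that $\ell^\infty$ fails to divide the ramification index or fails to divide the residue degree. This property passes from $K$ to $L$.
\begin{enumerate}
\item \textbf{Abelian and nilpotent extensions:} Let $K$ lie in a Galois extension of a number field whose group is nilpotent of class $c$. At a place with residue field $\FF_q$, tame inertia is killed by $(q-1)^c$. So we may take $n=3$.
\item \textbf{Finite ramification:} If all ramification indices of $K$ are finite, take $n=2$. By Abhyankar's lemma, this includes the compositum of all totally real number fields with squarefree discriminant.
\end{enumerate}

\subsection{A field whose undecidability does not ascend}
Koenigsmann \cite{koe} constructed undecidable algebraic fields with decidable finite extensions. The following example is totally real and Galois. Its use of symmetric extensions to obtain a pseudo algebraically closed (PAC) field is a technique of Fried and Jarden \cite{fj}.

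\begin{theorem}\label{counter}
There is an undecidable totally real Galois extension $K/\QQ$, in which every totally positive element is a square, such that $K(i)$ is decidable. In particular, $K$ contains the roots of $x^2-2ax-1$ for all $a\in\ZZ$, and $K(i)$ is its only totally imaginary quadratic extension.
\end{theorem}
\begin{proof}
Let $A$ be a computably enumerable, noncomputable set of odd primes, with a computable increasing enumeration by finite sets $A_s$. Let $N_1\subseteq N_2\subseteq\cdots$ be a computable tower of Galois number fields with union $\Qtr$. Put $K_0=\QQ$. Let $K_s$ be the largest Galois extension of $\QQ$ between $K_{s-1}$ and $N_s$ such that $\Gal(K_s/K_{s-1})$ has no composition factor with order in $A_s$. It exists because this condition is preserved by composita. Put $K=\bigcup_sK_s$.

No later step has a composition factor with order in $A_s$. Hence $K\cap N_s=K_s$, and membership in $K$ is decidable. Maximality also gives the following property.
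\begin{itemize}
\item[$(*)$] A totally real Galois number field $N\supseteq K_s$ lies in $K$ if $\Gal(N/K_s)$ has no composition factor with order in $A$.
\end{itemize}

A totally real cyclic extension of $K$ of prime degree $\ell$ descends to some $K_s$, and its Galois closure over $\QQ$ is then an $\ell$-extension of $K_s$. By $(*)$, no such extension exists if $\ell\notin A$. Taking $\ell=2$ proves the assertion about squares. If $\ell\in A_s$, a cyclic extension of $K_s$ of degree $\ell$ cannot lie in $K$. Since cyclic extensions of $K$ of odd degree are totally real, an odd prime $\ell$ belongs to $A$ exactly when $K$ has a cyclic extension of degree $\ell$. This is expressed by a sentence computable from $\ell$, so $K$ is undecidable.

To prove that $K(i)$ is PAC, it suffices to find a $K(i)$-point on each smooth geometrically integral affine curve $C/\QQ$ \cite[Theorem 11.2.3]{fj}. The surface $W=\Res_{\QQ(i)/\QQ}C_{\QQ(i)}$ has real points. By Bertini's theorem it contains a geometrically integral curve $\Gamma/\QQ$ with a smooth real point. The smooth projective model of $\Gamma$ has infinitely many totally real closed points \cite{mb}. A sum of enough of them is a reduced very ample divisor of degree $m\geq5$.

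Hyperplane sections near this divisor in the real topology consist of $m$ real points, and the generic hyperplane section has Galois group $S_m$ \cite[Chapter III, \S1]{acgh}. Hilbert irreducibility with real approximation gives a closed point of $\Gamma$ whose splitting field is a totally real $S_m$-extension of $\QQ$. This field lies in $K$ by $(*)$, so $C(K(i))=W(K)$ is nonempty.

The field $K(i)$ is a proper finite extension of a Galois extension of $\QQ$, so it is Hilbertian by Weissauer's theorem \cite[Theorem 13.9.1]{fj}. Being PAC, it is therefore $\omega$-free \cite{fv}. The complete theory of an $\omega$-free PAC field of characteristic zero is given by a computable list of axioms, together with the sentences specifying which polynomials in $\ZZ[x]$ have a root \cite[Chapter 27]{fj}. For $K(i)$ these sentences form a computable set, so $K(i)$ is decidable.
\end{proof}

\end{document}
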